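\documentclass{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\Ps}{{\mathbf{P}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\Q}{{\mathbf{Q}}}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Elliptic threefolds with constant $j$-invariant]{An elementary determination of the Mordell-Weil groups of degree 1 elliptic threefolds with constant $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kloosterman's list of the Mordell-Weil groups of degree 1 elliptic threefolds with constant $j$-invariant, including the existence of every group on the list. The proof counts holomorphic differentials over the generic line through a singular point of the discriminant curve. It also yields the classification for $j=1728$, with a correction.
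\end{abstract}
\maketitle

\section{Introduction}\label{secInt}
All varieties are defined over $\C$. Consider an elliptic threefold $\pi:X\to B$ with a section, over a rational surface, and let $\MW(\pi)$ be its group of rational sections. We suppose that $\pi$ has degree 1, so that it has a Weierstrass model $Y\subset\Ps(2,3,1,1,1)$ of degree 6, and that its $j$-invariant $j(\pi)$ is constant. According to whether $j(\pi)\neq 0,1728$, $j(\pi)=1728$ or $j(\pi)=0$, the equation of $Y$ reads
\begin{equation}\label{eqnY}
y^2=x^3+\alpha P^2x+\beta P^3,\qquad y^2=x^3+Qx,\qquad y^2=x^3+R,
\end{equation}
with $\alpha,\beta\in\C^*$ and with forms $P,Q,R\in\C[z_0,z_1,z_2]$ of degrees $2,4,6$. The hypersurface $Y$ is a \emph{cone} if the form in question defines a union of concurrent lines. Cones belong to the theory of rational elliptic surfaces \cite{OS}.

The aim of this paper is a simple proof of the main result of \cite{Klo} (Theorem~1.1 and Section~10 there).

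\begin{theorem}[Kloosterman]\label{thmMain}
Assume that $Y$ is neither a cone nor birational to the product of $B$ and an elliptic curve. The groups that occur as $\MW(\pi)$ are exactly
\begin{itemize}
\item for each $j(\pi)\neq0,1728$: $(\Z/2\Z)^2$;
\item for $j(\pi)=1728$: $(\Z/2\Z)^2$, $\Z/2\Z$ and $\Z/2\Z\times\Z^2$;
\item for $j(\pi)=0$: $(\Z/2\Z)^2$, $\Z/3\Z$, $0$, $\Z^2$, $\Z^4$ and $\Z^6$.
\end{itemize}
For $j(\pi)=0$ the group is $(\Z/2\Z)^2$ precisely when $R$ is a cube, and $\Z/3\Z$ precisely when $R$ is a square.
\end{theorem}

The same method tells us which quartics give which group.

\begin{theorem}\label{thm1728}
Let $Y$ be as in Theorem~\ref{thmMain}, with $j(\pi)=1728$. Then $\MW(\pi)$ is isomorphic to
\begin{itemize}
\item $(\Z/2\Z)^2$ if $Q$ is a square;
\item $\Z/2\Z\times\Z^2$ if $Q=q^2-\ell^4$ for a quadratic form $q$ and a linear form $\ell\neq0$;
\item $\Z/2\Z$ in all other cases.
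\end{itemize}
\end{theorem}

This corrects \cite[Theorem 1.2]{Klo}, which allows only one quartic in the second case; see Remark~\ref{remA7}.

In \cite{Klo} the rank is bounded by specializing to a tangent line of the discriminant curve and consulting the tables of \cite{OS}. This leaves open the unions of lines and the existence of the groups of positive rank. These are handled with the rank formula of Hulek and Kloosterman \cite{HK}, which requires mixed Hodge theory and the local cohomology of the singularities of $Y$. Cogolludo-Agust\'{\i}n and Libgober \cite{CL} later obtained the ranks for cuspidal sextics from Alexander polynomials and Albanese varieties of cyclic multiple planes.

Our proof needs none of these results, and treats the three equations together. Write $P$, $Q$ or $R$ as a power of a form $G$ of smallest possible degree $n$. The torsion of $\MW(\pi)$ depends only on $n$. If the curve $G=0$ is smooth then the rank is zero. If it has a point of multiplicity $m$ then the pencil of lines through this point shows that the rank is at most $2(n-m-1)$. This one inequality excludes all groups that are not on the list, and it is sharp in examples whose sections can be written down. Apart from basic facts on fields, Riemann surfaces and elliptic curves, we use only that a smooth surface in $\Ps^3$ has no nonzero holomorphic $1$-form.

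Several ingredients have been used before. The description of sections as equivariant maps from a cyclic cover is classical. It is the starting point of \cite{CL}, and a general version, including the torsion subgroup, is in \cite{Sal}. Pulling back the invariant differential to study the rank of a twist is a method of Stewart and Top \cite{ST}. Proposition~\ref{prpLine} is also a known consequence of the Shioda-Tate formula. The idea of using special lines comes from \cite[Section 3]{Klo}, and passing to the geometric generic member of a family of curves, instead of specializing, is done in \cite[Section 3]{GMPSW}. What we add is the choice of the pencil through a singular point, and the observation that it settles both halves of Theorem~\ref{thmMain}.

Section~\ref{secPrelim} attaches a differential to each section and finds the torsion subgroup. Section~\ref{secRank} contains the bound on the rank. Theorem~\ref{thm1728} is proved in Section~\ref{sec1728}. Theorem~\ref{thmMain} is proved in Section~\ref{secPos}, which does not depend on Section~\ref{sec1728}.

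\begin{notation}\label{notMain}
From now on $Y$ is given by \eqref{eqnY} and is not a cone. We keep $G$ and $n=\deg G$ as above, and let $C$ be the possibly non-reduced curve $G=0$. Since $Y$ is not a cone, all points of $C$ have multiplicity less than $n$. In particular $n\in\{2,3,4,6\}$. Put
\[T_2=(\Z/2\Z)^2,\qquad T_3=\Z/3\Z,\qquad T_4=\Z/2\Z,\qquad T_6=0.\]
Let $s=z_1/z_0$, $t=z_2/z_0$, $K=\C(s,t)$ and $g=G(1,s,t)$, and choose $w$ with $w^n=g$. Then $\MW(\pi)=E(K)$, where
\begin{equation}\label{eqnE}
E:\ y^2=x^3+\alpha w^4x+\beta w^6.
\end{equation}
Here $(\alpha,\beta)=(1,0)$ if $j(\pi)=1728$, and $(\alpha,\beta)=(0,1)$ if $j(\pi)=0$.
\end{notation}

\section{Preliminaries}\label{secPrelim}
We need curves of the form \eqref{eqnE} over $\C(t)$ as well as over $K$. In this section let $k$ be either field, and let $E_0:y^2=x^3+\alpha x+\beta$ be any elliptic curve over $\C$. Let $w$ be a root of an element of $k^*$ such that $\alpha w^4,\beta w^6\in k$, and define $E/k$ by \eqref{eqnE}.

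Let $\nu=[k(w):k]$. The Galois group of $k(w)/k$ consists of the maps $\tau_\zeta:w\mapsto\zeta w$ with $\zeta^\nu=1$. For such $\zeta$ we have $\alpha\zeta^4=\alpha$ and $\beta\zeta^6=\beta$. Hence $\nu$ divides $4$ or $6$, and
\[[\zeta](x,y)=(\zeta^{-2}x,\zeta^{-3}y)\]
defines an automorphism of $E_0$ and one of $E$. It multiplies $dx/y$ by $\zeta$.

Over $k(w)$ there is an isomorphism $E\to E_0$, $(x,y)\mapsto(x/w^2,y/w^3)$. Denote the image of $\sigma\in E(k)$ by $\phi_\sigma$. Then $\sigma\mapsto\phi_\sigma$ is an isomorphism
\begin{equation}\label{eqnTwist}
E(k)\cong\{\phi\in E_0(k(w))\mid \tau_\zeta\phi=[\zeta]\phi\mbox{ whenever }\zeta^\nu=1\}.
\end{equation}
We regard $\phi_\sigma$ as a rational map to $E_0$ from a variety with function field $k(w)$, and set
\[\eta_\sigma=\phi_\sigma^*\left(\frac{dx}{y}\right).\]
By construction
\begin{equation}\label{eqnEigen}
\tau_\zeta\,\eta_\sigma=\zeta\,\eta_\sigma=\eta_{[\zeta]\sigma}.
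\end{equation}

\begin{lemma}\label{lemTor}
Suppose $\nu>1$. Then $\sigma\mapsto\eta_\sigma$ is a homomorphism with kernel $E(k)_{\tor}$, and $E(k)_{\tor}\cong T_\nu$.
\end{lemma}

\begin{proof}
The map is additive because $dx/y$ is translation invariant. We have $\eta_\sigma=0$ if and only if $\phi_\sigma$ is constant. By \eqref{eqnTwist} the kernel is therefore the group of points of $E_0(\C)$ fixed by all $[\zeta]$. Besides the origin, these are the three points with $y=0$ if $\nu=2$, the two points with $x=0$ if $\nu=3$, the point $(0,0)$ if $\nu=4$, and none if $\nu=6$. So the kernel is the finite group $T_\nu$. Since the image is torsion free, the kernel is the full torsion subgroup.
\end{proof}

\section{Bounding the Mordell-Weil rank}\label{secRank}

\begin{proposition}\label{prpLine}
In the situation of Section~\ref{secPrelim}, suppose that $k=\C(t)$ and that $w^n$ is a polynomial in $t$ of degree $e$, with $0<e<n$. Then $E(\C(t))$ is finitely generated, of rank at most $2(e-1)$.
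\end{proposition}

\begin{proof}
Since $n\nmid e$ we have $w\notin\C(t)$, so Lemma~\ref{lemTor} applies. Let $D$ be the compact Riemann surface with function field $\C(t,w)$. Each $\phi_\sigma$ is a morphism $D\to E_0$. Hence $\eta_\sigma$ is holomorphic, and its periods lie in the period lattice $\Lambda\subset\C$ of $dx/y$.

By \eqref{eqnEigen} the function $p=w^{n-1}\eta_\sigma/dt$ is Galois invariant, i.e., $p\in\C(t)$. Let $t_0\in\C$. The form $dt/(t-t_0)$ has a pole at every point of $D$ over $t_0$ or $\infty$. Therefore
\[\frac{\eta_\sigma}{dt/(t-t_0)}=\frac{(t-t_0)\,p}{w^{n-1}}\]
vanishes at these points. Since $w$ is bounded near $t_0$, the function $p$ has no pole at $t_0$. Thus $p$ is a polynomial. Near $\infty$ we have $w^{n-1}=O(|t|^e)$, which gives $\deg p\leq e-2$. So the $\eta_\sigma$ span a complex vector space $V$ of dimension at most $e-1$.

A holomorphic form on $D$ is determined by its periods, so $V$ embeds linearly in $\Hom(H_1(D,\Z),\C)$. The $\eta_\sigma$ are mapped into the discrete subgroup $\Hom(H_1(D,\Z),\Lambda)$. Hence they form a discrete subgroup of $V$, and such a group is free of rank at most $2\dim_{\C}V$.
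\end{proof}

We return to Notation~\ref{notMain}. Let $L$ be an algebraic closure of $\C(s)$. It is algebraically closed, of characteristic zero and of the same cardinality as $\C$, hence isomorphic to $\C$ as an abstract field. The statement of Proposition~\ref{prpLine} and the description of the torsion in Lemma~\ref{lemTor} are purely algebraic, so they hold over $L(t)$ as well.

\begin{proposition}\label{prpRank}
We have $\MW(\pi)\cong T_n\times\Z^{2r}$ for some integer $r\geq0$. Moreover,
\begin{enumerate}
\item if $C$ has a point of multiplicity $m\geq1$ then $r\leq n-m-1$;
\item if $C$ is smooth then $r=0$.
\end{enumerate}
In particular, $r\leq\max(0,n-3)$.
\end{proposition}

\begin{proof}
Take a point of $C$, of multiplicity $m$, and move it to $(0:0:1)$. Then $g$ has degree $e=n-m$ in $t$, and $0<e<n$. By Proposition~\ref{prpLine} the group $E(L(t))$ is finitely generated of rank at most $2(n-m-1)$. The same then holds for its subgroup $E(K)$.

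If $n=2$ this shows that the rank is zero. If $n>2$ then by \eqref{eqnEigen} the $\eta_\sigma$ form a module over the quadratic ring $\Z[\zeta]$, with $\zeta$ a primitive $n$-th root of unity, so the rank is even. Here we used that $[K(w):K]=n$, which holds because $G$ is not a proper power. For the same reason Lemma~\ref{lemTor} gives $E(K)_{\tor}\cong T_n$.

Suppose that $C$ is smooth. Then $K(w)$ is the function field of the smooth surface $S=\{z_3^n=G\}\subset\Ps^3$. The rational map $\phi_\sigma:S\dashrightarrow E_0$ is defined outside a finite set. So $\eta_\sigma$ is holomorphic outside a finite set, and hence on all of $S$. By the Lefschetz hyperplane theorem $H^0(S,\Omega^1_S)=0$. Thus every $\eta_\sigma$ vanishes and $r=0$.

If $C$ is not smooth then (1) applies with some $m\geq2$. This gives the last assertion.
\end{proof}

\section{Classification for $j(\pi)=1728$}\label{sec1728}

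\begin{proof}[Proof of Theorem~\ref{thm1728}]
If $Q$ is a square then $n=2$, and otherwise $n=4$. By Proposition~\ref{prpRank} it suffices to show that $r>0$ if and only if $Q=q^2-\ell^4$ with $\ell\neq0$. Since $T_2$ and $T_4$ are killed by $2$, every point $(x,y)\in E(L(t))$ with $y\neq0$ has infinite order. In the coordinates of points we tacitly put $z_0=1$.

If $Q=q^2-\ell^4$ then $q\neq0$, as $Y$ is not a cone. Hence $(\ell^2,\ell q)\in E(K)$ has infinite order.

Conversely, suppose $r>0$. By Proposition~\ref{prpRank} the form $Q$ is not a square, and the quartic $C$ has a double point but no point of higher multiplicity. A double line would meet the residual conic in a point of multiplicity at least 3, so $C$ is reduced. Move a double point to $(0:0:1)$ and write
\[Q=az_2^2+2bz_2+c,\qquad \Delta=b^2-ac,\qquad aQ=(az_2+b)^2-\Delta,\]
with $a,b,c\in\C[z_0,z_1]$ of degrees $2,3,4$. Then $a\neq0$, and $\Delta\neq0$ because $C$ is reduced. Choose $h\in L$ with $h^4=a\Delta$. The last displayed identity shows that
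\[\sigma=\left(\frac{h^2}{a},\frac{h(at+b)}{a}\right)\]
is a point of $E(L(t))$. It has infinite order.

The automorphism $[i]$ makes $E(L(t))\otimes\Q$ a vector space over $\Q(i)$, of dimension one by Proposition~\ref{prpLine}. The Galois group of $L/\C(s)$ acts $\Q(i)$-linearly on this space. It fixes a nonzero vector because $r>0$, so it acts trivially. An element sending $h$ to $\zeta h$, with $\zeta^4=1$, sends $\sigma$ to $[\zeta]\sigma$, whence $\zeta=1$. Therefore $h\in\C(s)$, that is, $a\Delta=H^4$ for a quadratic form $H\in\C[z_0,z_1]$.

If $a=u^2$ with $u$ linear, then $H=u\ell$ for a linear form $\ell\neq0$, and $\Delta=u^2\ell^4$. From $b^2=\Delta+ac$ we get $u\mid b$, so
\[Q=(uz_2+b/u)^2-\ell^4.\]
If $a$ is squarefree then $a\mid H$, so $\Delta=-\mu^2a^3$ for some $\mu\in\C^*$. Now $b^2=\Delta+ac$ gives $a\mid b$. With $v=z_2+b/a$ we find
\[Q=av^2+\mu^2a^2=\left(\mu a+\frac{v^2}{2\mu}\right)^2-\left(\frac{v}{\sqrt{2\mu}}\right)^4.\qedhere\]
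\end{proof}

\begin{remark}\label{remA7}
Suppose that $Q=q^2-\ell^4$ and that $Y$ is not a cone. In suitable coordinates $\ell=z_0$, and $q$ is either $z_1z_2+\lambda z_0^2$ with $\lambda\in\C$, or $z_1^2+z_0z_2$. In the first case $C$ has two $A_3$ singularities. These quartics are not all projectively equivalent: $\lambda=0$ gives the pair of conics found in \cite{Klo}, whereas $\lambda=1$ gives a conic and two lines. In the second case $C$ is a pair of smooth conics whose only singularity is an $A_7$ point. This case is missing from \cite[Theorem 1.2]{Klo}.

The uniqueness asserted there does hold up to birational transformations of the base. Indeed, in both cases $s$ and $u=q(1,s,t)$ generate $K$, and $E$ is the curve $y^2=x^3+(u^2-1)x$.
\end{remark}

\section{Possible Mordell-Weil groups}\label{secPos}
We need three sextics of positive rank. Suppose $n=6$, so that $E$ is given by $y^2=x^3+g$. For $\sigma=(x,y)\in E(K)$ the relation $w^6=y^2-x^3$ gives
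\[\eta_\sigma=\frac{w}{y}\left(dx-2x\frac{dw}{w}\right)=\frac{3y\,dx-2x\,dy}{3w^5},\qquad d(3w^5\eta_\sigma)=-5\,dx\wedge dy.\]
Put $J(\sigma)=\partial(x,y)/\partial(s,t)$. If $J(\sigma_1),\dots,J(\sigma_l)$ are linearly independent over $\C$ then so are the $\eta_{\sigma_i}$. In particular these forms are independent over $\Z[\zeta]$, and $r\geq l$.

\begin{example}\label{ex2}
Let $R=z_0^3(z_0z_2^2-z_1^3)$, so $g=t^2-s^3$. The irreducible cubic factor shows that $n=6$ and that $Y$ is not a cone. The point $(0:0:1)$ has multiplicity 4, so $r\leq1$. The section $(s,t)$ has $J=1$. Hence $\MW(\pi)\cong\Z^2$.
\end{example}

\begin{example}\label{ex4}
Let $q=s^2+st+t^2$ and
\[g=\tfrac14(q+s-t)^2-s^3=\tfrac14(q-s+t)^2-t^3.\]
The corresponding sextic is $R=z_0^2F$, where $F$ is a quartic. Since $g(s,s)=s^3(\frac94s-1)$ has a simple zero, $n=6$. The quartic meets the line $z_0=0$ in exactly two points, so $Y$ is not a cone. These points have multiplicity at least 3 on $C$, so $r\leq2$. The sections
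\[\left(s,\tfrac12(q+s-t)\right),\qquad\left(t,\tfrac12(q-s+t)\right)\]
have $2J=s+2t-1$ and $2J=1-2s-t$. Hence $\MW(\pi)\cong\Z^4$.
\end{example}

\begin{example}\label{ex6}
Let $4R=z_0^6+z_1^6+z_2^6-2(z_0^3z_1^3+z_0^3z_2^3+z_1^3z_2^3)$. Since $4R(1,s,s)=1-4s^3$ has simple zeros, $n=6$. The three partial derivatives of $R$ are linearly independent, so $Y$ is not a cone, and $r\leq3$. The sections
\[\left(st,\tfrac12(s^3+t^3-1)\right),\qquad\left(s,\tfrac12(s^3-t^3+1)\right),\qquad\left(t,\tfrac12(t^3-s^3+1)\right)\]
have $\frac23J=t^3-s^3$, $-t^2$ and $s^2$ respectively. Hence $\MW(\pi)\cong\Z^6$.
\end{example}

The last two curves are classical: a three-cuspidal quartic with its bitangent counted twice, and the nine-cuspidal sextic (cf.\ \cite{CL}). The latter is also the example of rank 6 in \cite{Klo}, and its three sections appear in \cite{Sal}.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
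By Proposition~\ref{prpRank} the only possibilities are the following.
\[
\begin{array}{|c|l|l|}
\hline
n&\mbox{Case}&\MW(\pi)\\
\hline
2&j(\pi)\neq0,1728,\mbox{ or $Q$ a square, or $R$ a cube}&(\Z/2\Z)^2\\
3&\mbox{$R$ a square}&\Z/3\Z\\
4&\mbox{$Q$ not a square}&\Z/2\Z,\ \Z/2\Z\times\Z^2\\
6&\mbox{$R$ neither a square nor a cube}&0,\ \Z^2,\ \Z^4,\ \Z^6\\
\hline
\end{array}
\]
By the same proposition a smooth curve $C$ of degree $n$ yields the first group of its row, for every $j$-invariant belonging to that row. For the pair of smooth conics $Q=z_1^2z_2^2-z_0^4$ we have $n=4$, and the section $(1,st)$ is not killed by $2$. This yields $\Z/2\Z\times\Z^2$. The groups $\Z^2$, $\Z^4$ and $\Z^6$ occur in Examples~\ref{ex2}--\ref{ex6}.

Finally, none of these threefolds is birational to a product. Otherwise $E$ would be isogenous over $K$ to a constant curve, and $E(K)$ would be uncountable.
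\end{proof}

\end{document}
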